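\documentclass{article}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ly}{\mathscr{L}}

\begin{document}

\title{On the Cucker-Smale model with arbitrary reaction delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deterministic Cucker-Smale model with distance-dependent communication rates and a reaction delay is studied, with no restriction on the delay, the coupling strength, the dimension or the initial datum. If the communication rate vanishes at infinity, the velocities are shown to stay bounded, uniformly in time and in the number of agents. The proof uses a family of Lyapunov functionals to replace the maximum principle, which the delay destroys. The Cucker-Smale phase transition is then shown to persist for every delay: time-averaged velocities align for all initial data if and only if the communication rate is not integrable. The averaging cannot be omitted. The second part of the paper gives a necessary and sufficient condition for group formation on the line. It explains the delay-induced flocking found numerically by Erban, Ha\v{s}kovec and Sun, and determines its exact range in the noise-free case. In higher dimensions, large delays rule out a bound on the size of the flock that is uniform in the number of agents.
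\end{abstract}

\textbf{Keywords:} Cucker-Smale system, reaction delay, flocking, maximum principle, asymptotic velocity, delay-induced flocking.

\section{Introduction}

Animals and robots need time to react to their neighbours. An agent that corrects its velocity using outdated information overshoots, and a long enough lag makes an aligned flock unstable. In this paper we ask what such an instability can do to the flock. Can the velocities grow without bound, and can the group break into parts that fly off in different directions?

We consider $N\ge2$ agents with positions $x_i(t)\in\R^d$ and velocities $v_i(t)\in\R^d$, governed for $t>0$ by
\begin{equation}\label{CS}
\dot x_i=v_i,\qquad
\dot v_i=\frac{\lambda}{N}\sum_{j=1}^N\psi(|\wt x_i-\wt x_j|)\,(\wt v_j-\wt v_i),
\qquad i=1,\dots,N.
\end{equation}
Here $\lambda>0$ is the coupling strength, and the tilde means evaluation at time $t-\tau$, where $\tau>0$ is the reaction delay. The usual communication rate is
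\begin{equation}\label{rate}
\psi(r)=(1+r^2)^{-\beta},\qquad \beta>0 .
\end{equation}
For $\tau=0$ this is the model of Cucker and Smale \cite{CS}. Its basic property is a phase transition \cite{CS,HL}: all solutions flock if and only if $\int_0^\infty\psi=\infty$, which for \eqref{rate} means $\beta\le1/2$.

Erban, Ha\v{s}kovec and Sun \cite{EHS} introduced the reaction delay together with multiplicative noise. They proved flocking for small delay and noise, treating the rates as given processes with a uniform spectral gap. They left open the case of distance-dependent rates. They also left open the explanation of a numerical discovery: for $\beta=1$, agents that disperse without delay may flock when the delay has an intermediate value.

Distance-dependent rates were subsequently treated by Haskovec and Markou \cite{HM,HM2}, by Haskovec \cite{H} without symmetry of the weights, and by Continelli, Haskovec and Pignotti \cite{CHP} with an additional transmission delay. Ha, Wang, Wu and Zeng \cite{HWWZ} recently proved flocking of the stochastic model for $\beta<1/2$. All these results require a small delay. Even the a priori bound on the velocity fluctuations in \cite{HM} requires $\lambda\tau\le1/2$. The situation is different for a pure transmission delay, where each agent knows its own current velocity. There a maximum principle holds, and Rodriguez Cartabia \cite{RC} proved flocking for every delay. For \eqref{CS} the maximum principle fails, and the lack of a velocity bound is singled out in \cite{HM,H} as a main obstacle. Indeed, if $\psi\equiv1$ and $\lambda\tau>\pi/2$, the velocities can grow exponentially.

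We show that this growth never occurs when $\psi$ decays to zero, however slowly. For every delay the velocity diameter is bounded independently of $N$ (Theorem~\ref{thm:bound}). Moreover, the phase transition stays at $\beta=1/2$ for every delay (Theorem~\ref{thm:flock}). Persistent oscillations are possible, so alignment has to be understood for time-averaged velocities, or for the mean velocities of distant groups. To our knowledge these are the first results of this kind for \eqref{CS} with arbitrary $N$, $d$ and $\tau$. We work without noise throughout.

Section~\ref{sec:model} fixes the assumptions and the notion of flocking, and discusses the case of two agents. Section~\ref{sec:main} contains the two main theorems and their proofs. In Section~\ref{sec:group} we study group formation and apply the result to delay-induced flocking. Section~\ref{sec:disc} lists what remains open.

\section{The Cucker-Smale model with reaction delay}\label{sec:model}

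We always assume that
\begin{equation}\label{A1}
\psi\in C^1([0,\infty))\ \text{is nonincreasing},\qquad 0<\psi\le1,\qquad \lim_{r\to\infty}\psi(r)=0 .
\end{equation}
In Theorem~\ref{thm:flock}(a) we also use the regularity condition
\begin{equation}\label{A2}
\lim_{r\to\infty}\psi'(r)/\psi(r)=0 .
\end{equation}
The rate \eqref{rate} satisfies both for every $\beta>0$. We set
\[
\Psi(r):=\int_0^r\psi(|s|)\dd s\quad(r\in\R),\qquad
\Psi_\infty:=\int_0^\infty\psi(s)\dd s,\qquad
\Phi(r):=\int_0^r s\,\psi(s)\dd s .
\]
The initial datum consists of arbitrary continuous functions $x_i,v_i$ on $[-\tau,0]$. We do not require $\dot x_i=v_i$ on this interval. The method of steps \cite{Smith} gives a unique global solution, which on bounded time intervals depends continuously on the datum and the coefficients.

\begin{convention}
We write $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$, $\psi_{ij}=\psi(|x_{ij}|)$ and $r_\pm=\max\{\pm r,0\}$. The average of a quantity $f_i$ over all agents is $\av{f}$, and its average over a nonempty set $S$ of agents is $f_S$. The complement of $S$ is $S^c$. Furthermore,
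\[
d_x=\max_{i,j}|x_{ij}|,\qquad d_v=\max_{i,j}|v_{ij}|,\qquad
d_v^0=\max_{[-\tau,0]}d_v,\qquad g(S,t)=\min_{i\in S,\,j\in S^c}|x_{ij}(t)|,
\]
with $g(S,t)=\infty$ if $S$ or $S^c$ is empty.
\end{convention}

The mean velocity $V_c=\av{v}$ is constant for $t\ge0$. In all proofs we replace $(x_i,v_i)$ by $(x_i-tV_c,v_i-V_c)$, so that $V_c=0$ and $|v_i|\le d_v$ for $t\ge0$.

\begin{defin}\label{def}
A solution of \eqref{CS} exhibits \emph{group formation} if $\sup_{t\ge0}d_x(t)<\infty$, and \emph{flocking} if in addition $d_v(t)\to0$. It exhibits \emph{averaged flocking} if $\sup_{t\ge0}d_v(t)<\infty$ and
\[
\lim_{T\to\infty}\ \sup_{t\ge0}\ \left|\frac1T\int_t^{t+T}v_i(s)\dd s-V_c\right|=0
\qquad\text{for all } i .
\]
\end{defin}

Flocking implies averaged flocking, which in turn implies $d_x(t)=o(t)$.

\subsection{Simplified case with two agents}\label{sec:two}

Let $N=2$, $d=2$ and $x_1=-x_2=\xi$. Then \eqref{CS} becomes $\ddot\xi(t)=-\lambda\psi(2|\xi(t-\tau)|)\,\dot\xi(t-\tau)$. If $\lambda\tau\psi(0)>\pi/2$, there is a radius $b>0$ for which
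\begin{equation}\label{rotor}
\xi(t)=b\,(\cos\Omega t,\sin\Omega t),\qquad \Omega=\frac{\pi}{2\tau}=\lambda\psi(2b),
\end{equation}
is a solution, because the delay is exactly a quarter of the period. The two agents circle each other forever, with $d_v\equiv2b\Omega$. Hence $d_v\to0$ cannot hold for all delays and all data, and some averaging is necessary in a general theorem.

\section{Averaged flocking for arbitrary delay}\label{sec:main}

The proofs for small delay use a functional which is comparable to the velocity fluctuations and decays to zero. The solution \eqref{rotor} shows that no such functional exists for large delays. We therefore use functionals that are insensitive to oscillations inside a cluster and still detect the exchange of momentum between clusters. They lead to the following two results.

\begin{theorem}\label{thm:bound}
Let $\lambda,\tau>0$ and let $\psi$ satisfy \eqref{A1}. There is a constant $K=K(\lambda,\tau,\psi)$ such that, for all $N$ and $d$, every solution of \eqref{CS} satisfies
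\[
\sup_{t\ge-\tau}d_v(t)\le\max\left\{K,\ 2(1+2\lambda\tau)^2d_v^0\right\}.
\]
If $\Psi_\infty=\infty$, then also $\limsup_{t\to\infty}d_v(t)\le K$.
\end{theorem}

\begin{theorem}\label{thm:flock}
Let $\lambda,\tau>0$, $N\ge2$ and $d\ge1$ be arbitrary, and let $\psi$ satisfy \eqref{A1}.
\begin{enumerate}
\item[(a)] If $\Psi_\infty=\infty$ and \eqref{A2} holds, every solution exhibits averaged flocking. Moreover, for every solution and every $\eps>0$ there are $R$ and $t_*$ such that, for all nonempty sets $S$,
\[
|v_S(t)-V_c|\le\eps\qquad\text{whenever } t\ge t_*\text{ and } g(S,t)\ge R .
\]
\item[(b)] If $\Psi_\infty<\infty$, the asymptotic velocities $\lim_{t\to\infty}x_i(t)/t$ exist for every solution. There are solutions for which they are not all equal.
\item[(c)] For the rate \eqref{rate} with $0<\beta<1/2$,
\[
\frac1{N^2}\sum_{i,j=1}^N|x_{ij}(t)|^{2-2\beta}\le C(1+t)\qquad\text{for } t\ge0,
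\]
where $C$ depends only on $\lambda$, $\tau$, $\beta$, $d_x(0)$ and $d_v^0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the rate \eqref{rate}, averaged flocking is thus unconditional if and only if $\beta\le1/2$, whatever the delay. Since $2-2\beta>1$ in part (c), that part gives a rate for the alignment of the quantities $x_i(t)/t$, in the mean over the agents, which is independent of $N$.
\end{remark}

\subsection{Velocity increments}

Two agents with a large relative velocity are close to each other only briefly. As a result, over one delay period the velocities in a fast flock change by a small fraction of their spread. For $M>0$ define
\[
\omega(M):=\lambda\min_{n\in\mathbb N}\left(\frac{6\lambda\tau^2M}{n}+4n\,\Psi(M\tau)\right).
\]
By \eqref{A1} we have $\Psi(r)=o(r)$, and therefore $\omega(M)=o(M)$ as $M\to\infty$.

\begin{lemma}\label{lem:incr}
If $t\ge2\tau$ and $d_v\le M$ on $[t-3\tau,t-\tau]$, then $\int_{t-\tau}^t|\dot v_i|\dd s\le\omega(M)$ for all $i$.
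\end{lemma}

\begin{proof}
The integral is at most $\lambda\max_j\int_J\psi_{ij}|v_{ij}|\dd s$, where $J=[t-2\tau,t-\tau]$. On $J$ we have $\dot x_{ij}=v_{ij}$ and $|\dot v_{ij}|\le2\lambda M$. Divide $J$ into $n$ intervals of length $h=\tau/n$. Those on which $|v_{ij}|\le6\lambda Mh$ throughout contribute at most $6\lambda\tau^2M/n$ in total.

Any other interval contains a time $s_0$ with $|v_{ij}(s_0)|>6\lambda Mh$. With $e=v_{ij}(s_0)/|v_{ij}(s_0)|$, we have on this interval
\[
e\cdot v_{ij}\ge|v_{ij}(s_0)|-2\lambda Mh\ge\tfrac12\left(|v_{ij}(s_0)|+2\lambda Mh\right)\ge\tfrac12|v_{ij}| .
\]
Its contribution is thus at most $2\int\psi(|e\cdot x_{ij}|)\,e\cdot v_{ij}\dd s$. Since $e\cdot x_{ij}$ increases by at most $M\tau$, this is at most $4\Psi(M\tau)$.
\end{proof}

\subsection{Lyapunov functional}

In this subsection the positions play no role. Let $u_1,\dots,u_N$ be real $C^1$ functions on $[t_0-\tau,t_1)$, where $t_1\le\infty$, such that $\av{u}\equiv0$ and
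\begin{equation}\label{cons}
\dot u_i=\frac1N\sum_{j=1}^Na_{ij}(t)(\wt u_j-\wt u_i),\qquad 0\le a_{ij}=a_{ji}\le\lambda,\qquad t_0\le t<t_1,
\end{equation}
with continuous $a_{ij}$. We assume that, for some $\rho>0$,
\begin{equation}\label{osc}
|u_i(t)-u_i(s)|\le\rho\qquad\text{whenever } |t-s|\le\tau .
\end{equation}
Our goal is a maximum principle with an error of order $\rho$ that does not accumulate in time.

Fix a level $k\in\R$ and set $y_i=u_i-k$ and $G(t,k)=\av{y_+}$. Without delay, this entropy of Kruzhkov type would be nonincreasing. With delay, agents that have recently crossed the level can make it grow, so we add a term that remembers them. Let $\varphi(y)=\min\{y_+,\rho\}$ and define
\[
E_i^\pm(t)=\max_{t_0-\tau\le s\le t}\exp\!\Big(\frac{s-t}{\tau}\Big)\varphi(\pm y_i(s)),\qquad
\delta_i^\pm=E_i^\pm-\varphi(\pm y_i)\in[0,\rho].
\]
The Lyapunov functional is
\begin{equation}\label{Lyap}
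\Ly(t,k):=G(t,k)+\tfrac14\Delta(t,k),\qquad \Delta:=\av{\delta^++\delta^-}.
\end{equation}
It is locally Lipschitz in $t$ and $k$, and $G\le\Ly\le G+\rho/2$. We also set
\[
P=\{i:y_i>0\},\qquad Q=\{i:y_i\le0\},\qquad
D=\frac1{N^2}\sum_{i\in P,\,j\in Q}a_{ij}\,(\wt y_i-\wt y_j)_+ .
\]
We call $\{i:|y_i(t)|\le3\rho\}$ the \emph{layer}, and denote by $m(t,k)$ the fraction of agents in it.

\begin{lemma}\label{lem:Lyap}
For every $k$ and almost every $t\ge t_0$ such that $\lambda\tau\,m(t,k)\le1/60$,
\begin{equation}\label{diss}
\partial_t\Ly(t,k)\le-\frac D2-\frac{\Delta}{16\tau}.
\end{equation}
\end{lemma}

\begin{proof}
We use that the derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. By definition, $\varphi(\pm\wt y_i)\le3E_i^\pm$. Together with \eqref{osc}, this gives
\begin{equation}\label{mem}
(\wt y_i)_+\le3\delta_i^+\ \text{ if } i\in Q,\qquad
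(\wt y_i)_-\le3\delta_i^-\ \text{ if } i\in P,\qquad
(\wt y_i)_+\le6E_i^+\ \text{ if } y_i\le\rho .
\end{equation}
By the symmetry of $a_{ij}$,
\[
\partial_tG=\frac1{N^2}\sum_{i\in P,\,j\in Q}a_{ij}(\wt y_j-\wt y_i).
\]
A term of this sum can be positive only if $-\rho\le\wt y_i<\wt y_j\le\rho$. Then both agents belong to the layer, and $\wt y_j-\wt y_i\le3\delta_j^++3\delta_i^-$ by \eqref{mem}. Hence
\begin{equation}\label{dG}
\partial_tG\le-D+3\lambda m\Delta .
\end{equation}

Next we differentiate $\delta_i^+$. On the set of times where $\delta_i^+=0$, its derivative vanishes almost everywhere. Where $\delta_i^+>0$, we have $\dot E_i^+=-E_i^+/\tau$ and $y_i<\rho$. If in addition $i\in Q$, then $\dot\delta_i^+=-\delta_i^+/\tau$. If instead $i\in P$, then $i$ belongs to the layer and
\[
\dot\delta_i^+=-\frac{E_i^+}{\tau}+\frac1N\sum_{j=1}^Na_{ij}(\wt y_i-\wt y_j).
\]
A term with $j\in P$ can be positive only if $\wt y_j<\wt y_i<2\rho$. Then $j$ belongs to the layer, and $\wt y_i-\wt y_j\le6E_i^++3\delta_j^-$. Therefore
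\[
\dot\delta_i^+\le-\Big(\frac1\tau-6\lambda m\Big)E_i^+
+\frac1N\sum_{j\in Q}a_{ij}(\wt y_i-\wt y_j)_++3\lambda\av{\delta^-}.
\]
We have $6\lambda m\le1/(2\tau)$ and $E_i^+\ge\delta_i^+$, and the last term occurs only for agents in the layer. Averaging over $i$ gives
\[
\partial_t\av{\delta^+}\le-\frac{\av{\delta^+}}{2\tau}+D+3\lambda m\av{\delta^-}.
\]
The same computation for $-y$, with $P$ and $Q$ exchanged, gives this inequality with the two signs exchanged. Adding the two and using \eqref{dG}, we arrive at
\[
\partial_t\Ly\le-\frac D2-\frac{\Delta}{8\tau}+\frac{15}{4}\lambda m\Delta ,
\]
which implies \eqref{diss}.
\end{proof}

Lemma~\ref{lem:Lyap} applies only at sparsely populated levels, and these change with time. We let a barrier of small curvature select the level. Since $\partial_k^2G$ is the empirical distribution of the $u_i$, a level at which $\Ly$ exceeds the barrier most is automatically sparsely populated.

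\begin{lemma}\label{lem:max}
Assume \eqref{cons}--\eqref{osc} and set $\Gamma=(5+120\lambda\tau)^2$.
\begin{enumerate}
\item[(a)] For $t_0\le t<t_1$ we have $\max_iu_i(t)\le\max_iu_i(t_0)+\Gamma\rho$.
\item[(b)] Suppose that $t_1=\infty$ and $a_{ij}(t)\ge a(t)>0$, where $a$ is nonincreasing and $\int^\infty a=\infty$. Then $\limsup_{t\to\infty}\max_iu_i(t)\le\Gamma\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=(5+120\lambda\tau)\rho$ and $L=\ell^2/(2\rho)=\Gamma\rho/2$. The barrier is
\[
B(k)=\frac1{2L}\int_{-L}^L(z-k)_+\dd z .
\]
It is $C^1$ with $0\le B''\le1/(2L)$, and $B(k)\ge k_-$ with equality for $|k|\ge L$. For $A\ge0$ put
\[
h_A(t)=\sup_{k\in\R}\big[\Ly(t,k)-B(k-A)\big].
\]
The bracket equals $0$ for large $k$ and $-A$ for large $-k$. Thus $h_A\ge0$, and the supremum is attained.

Fix $t$ and a maximizer $k$. Let $m'$ be the fraction of agents with $|y_i(t)|\le5\rho$. Taking a second difference in the level, we find
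\begin{align*}
(\ell-5\rho)\,m'\le\av{(\ell-|y|)_+}&=G(t,k+\ell)+G(t,k-\ell)-2G(t,k)\\
&\le\Ly(t,k+\ell)+\Ly(t,k-\ell)-2\Ly(t,k)+\rho\le\frac{\ell^2}{2L}+\rho=2\rho .
\end{align*}
So $\lambda\tau m'\le1/60$. By \eqref{osc}, $m(s,k)\le m'$ for $\max\{t_0,t-2\tau\}\le s\le t$. Hence \eqref{diss} holds at the level $k$ on this whole interval, and in particular
\begin{equation}\label{hmon}
h_A(t)\le h_A(s)\qquad\text{for } \max\{t_0,t-2\tau\}\le s\le t .
\end{equation}

(a) Let $U=\max_iu_i(t_0)\ge0$ and $A=U+2\rho$. For $k\ge U+\rho$ we have $y_i\le0$ on $[t_0-\tau,t_0]$ and $y_i(t_0)\le-\rho$, so $\Ly(t_0,k)=0$. For smaller $k$ we have $\Ly(t_0,k)\le(U-k)_++\rho/2\le A-k$. Thus $h_A(t_0)=0$, and $h_A\equiv0$ by \eqref{hmon}. It follows that $G(t,A+L)=0$, that is, $u_i(t)\le A+L\le U+\Gamma\rho$.

(b) Write $h=h_0$. Let $t\ge t_0+2\tau$, let $k$ be a maximizer at time $t$, and let $s\in[t-\tau,t]$. We evaluate $P$, $Q$ and the delayed quantities at $s$. Using $\av{\wt u}=0$ and then \eqref{mem}, we get
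\[
\frac{D(s)}{a(t)}\ge\frac1{N^2}\sum_{i\in P,\,j\in Q}(\wt u_i-\wt u_j)
=\frac1N\sum_{i\in P}(\wt y_i+k)\ge G(s-\tau,k)-3\Delta(s)-k_- .
\]
Moreover, $\Ly(s-\tau,k)\ge\Ly(t,k)=h(t)+B(k)\ge h(t)+k_-$. Since $a\le\lambda$, we obtain
\[
a(t)h(t)\le D(s)+3\lambda\Delta(s)+\tfrac14\lambda\Delta(s-\tau).
\]
Integration over $s\in[t-\tau,t]$ and \eqref{diss} yield
\[
\tau a(t)h(t)\le(2+48\lambda\tau)\big[\Ly(t-2\tau,k)-\Ly(t,k)\big]\le(2+48\lambda\tau)\big[h(t-2\tau)-h(t)\big].
\]
So $h(t)\le h(t-2\tau)/(1+c\,a(t))$ with a constant $c>0$. Since $\int^\infty a=\infty$, we conclude that $h(t)\to0$. Finally, $\av{(u(t)-L)_+}\le h(t)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Choose $K>0$ such that $2\Gamma\omega(M)\le M/2$ for all $M\ge K$. Since $|\dot v_i|\le\lambda\wt d_v$, we have
\[
d_v\le M_0:=(1+2\lambda\tau)^2d_v^0\qquad\text{on } [-\tau,2\tau].
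\]
Let $t_1>2\tau$ and suppose that $M:=\max_{[-\tau,t_1]}d_v\ge K$. For any unit vector $e$, the functions $u_i=e\cdot v_i$ satisfy \eqref{cons} with $t_0=2\tau$ and $a_{ij}=\lambda\wt\psi_{ij}$. By Lemma~\ref{lem:incr} they satisfy \eqref{osc} with $\rho=\omega(M)$. Lemma~\ref{lem:max}(a), applied to $e$ and $-e$, gives $e\cdot v_{ij}\le M_0+2\Gamma\omega(M)$ on $[2\tau,t_1]$. Hence $M\le M_0+M/2$, which proves the first assertion.

Now let $\Psi_\infty=\infty$, and suppose that $M_*:=\limsup_{t\to\infty}d_v(t)>K$. Put $M=3M_*/2$. For $t_0$ large, \eqref{osc} holds with $\rho=\omega(M)$. Lemma~\ref{lem:max}(b) applies with $a(t)=\lambda\psi(d_x(0)+t\sup d_v)$ and every $e$. It gives $M_*\le2\Gamma\omega(M)\le3M_*/4$, a contradiction. \qed

\medskip
From now on $M\ge1$ denotes a bound for $d_v$ on $[-\tau,\infty)$.

\subsection{Motion of isolated groups}

The next lemma recovers the displacement of single agents from the mean velocities of isolated groups. It uses the proximal map known in statistics as convex clustering \cite{HJBV}.

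\begin{lemma}\label{lem:smooth}
Let $\xi_1,\dots,\xi_n$ be real Lipschitz functions on an interval, and let $r>0$. There are Lipschitz functions $\eta_i$ with $|\eta_i-\xi_i|\le nr/2$ such that:
\begin{enumerate}
\item[(a)] $\eta_i(t)>\eta_j(t)$ implies $\xi_i(t)-\xi_j(t)\ge r$;
\item[(b)] for almost every $t$, $\dot\eta_i(t)$ is the average of $\dot\xi_j(t)$ over $\{j:\eta_j(t)=\eta_i(t)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each time let $\eta$ minimize $\sum_i(\eta_i-\xi_i)^2+r\sum_{i<j}|\eta_i-\eta_j|$. As a proximal map, $\xi\mapsto\eta$ is nonexpansive. The optimality condition is
\[
\xi_i=\eta_i+\frac r2\sum_js_{ij},
\]
where $s_{ij}=-s_{ji}\in[-1,1]$, and $s_{ij}=1$ if $\eta_i>\eta_j$. This bounds $|\eta_i-\xi_i|$. If $\eta_i>\eta_j$, then $s_{il}\ge s_{jl}$ for all $l$, and the difference equals $1$ for $l=i$ and $l=j$. This gives (a).

Now average the optimality condition over a level set $I$ of $\eta$. It shows that, for $i\in I$, the difference $\eta_i-\xi_I$ depends only on the ordering of the $\eta_j$, ties included. There are finitely many orderings. On the set of times with a given ordering this difference is constant, so its derivative vanishes there almost everywhere. This gives (b).
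\end{proof}

The following argument maximizes over all splittings of the flock, with a penalty for splitting. This device is modelled on the Graf construction in many-body scattering theory \cite{Graf,Der}. Here it is applied to velocities, and the penalty depends on the distance between the two parts.

\begin{lemma}\label{lem:groups}
Assume \eqref{A1}, \eqref{A2} and $\Psi_\infty=\infty$, and let $\kappa\in(0,1]$. There are $R$ and $t_*$ such that $|v_S(t)|\le8\kappa N$ whenever $S\ne\emptyset$, $t\ge t_*$ and $g(S,t)\ge R$.
\end{lemma}

\begin{proof}
\emph{Step 1: the functional.} Choose an integer $n$ with $(n-1)\kappa\ge NM$, and let $r_0=1$. Given $r_l$, where $0\le l\le n$, put $H_l=Nr_l/\kappa$ and $\ell_l=M(H_l+2\tau)$. Then choose $r_{l+1}\ge r_l+\ell_l$ so large that
\begin{gather}
\int_{r_l}^{r_{l+1}}\psi\ge\frac{NM}{\lambda},\qquad \lambda N\ell_l\,\psi(r_{l+1})\le\kappa,\label{r1}\\
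|\psi(r')-\psi(r)|\le\frac{\kappa}{M}\,\psi(r)\qquad\text{for } r\ge r_{l+1},\ |r'-r|\le\ell_l .\label{r2}
\end{gather}
Our assumptions on $\psi$ make this possible. Let $W$ be the continuous function that equals $-n\kappa$ on $[0,r_0]$, vanishes on $[r_n,\infty]$, and increases by $\kappa$ on each $[r_l,r_{l+1}]$, $l<n$, with derivative proportional to $\psi$. By \eqref{r1},
\begin{equation}\label{W}
0\le W'\le\frac{\lambda\kappa}{NM}\,\psi .
\end{equation}
Fix a unit vector $e$, write $u_i=e\cdot v_i$, and define
\[
f(S,t)=\sum_{i\in S}u_i(t)-8\kappa|S|(N-|S|)+W(g(S,t)),\qquad F(t)=\max_Sf(S,t).
\]
If $S$ or $S^c$ is empty, then $f(S,t)=0$. Hence $0\le F\le NM$. It suffices to show that $F(t)=0$ for $t\ge t_*$, with $t_*$ independent of $e$. The lemma then follows with $R=r_n$.

Put $T_0=H_n+2\tau$, $c=\min\{\kappa,2\lambda\}$ and $\chi(t)=\psi(d_x(0)+Mt)$. We claim that
\begin{equation}\label{descent}
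\text{if } t\ge T_0\text{ and } F(t)>0,\quad\text{then}\quad F(s)\ge F(t)+c\,\chi(t)\ \text{ for some } s\in[t-T_0,t).
\end{equation}

\emph{Step 2: choice of scale.} Let $t$ be as in \eqref{descent}, let $S$ be a maximizer at time $t$, and write $g=g(S,t)$. Then $S$ and $S^c$ are nonempty. Also $W(g)>-NM\ge W(r_1)$, so $g>r_1$. Let $l\le n$ be the largest index with $r_{l+1}\le g$, and write $H=H_l$.

On $[t-H-2\tau,t]$ all mutual distances change by at most $\ell_l$. For $s$ in this interval, $i\in S$ and $j\in S^c$, we therefore have
\begin{equation}\label{frozen}
\begin{gathered}
|\psi_{ij}(s)-\psi_{ij}(t)|\le\frac\kappa M\psi_{ij}(t),\qquad \psi(g(S,s))\le2\psi(g),\\
g(S,s)\ge r_l,\qquad W(g(S,s))\le W(r_l)+3\kappa .
\end{gathered}
\end{equation}
The last inequality follows from $W\le0$ if $l\ge n-2$, and from $g(S,s)\le r_{l+2}+\ell_l\le r_{l+3}$ otherwise. The forces inside $S$ cancel, so
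\begin{equation}\label{mom}
\ddt\sum_{i\in S}u_i=-\frac\lambda N\sum_{i\in S,\,j\in S^c}\wt\psi_{ij}(\wt u_i-\wt u_j).
\end{equation}
Together with \eqref{W} and \eqref{frozen}, this gives $|\partial_sf(S,s)|\le\lambda NM\psi(g)$ on $[t-H-\tau,t]$. By \eqref{r1}, it follows that $f(S,s)\ge F(t)-\kappa$ on this interval.

Let $J=[t-H-\tau,t-\tau]$. If $F(s)\ge F(t)+\kappa$ for some $s\in J$, then \eqref{descent} holds. We may thus assume that
\begin{equation}\label{almost}
F(s)\le f(S,s)+2\kappa\qquad\text{for all } s\in J .
\end{equation}

\emph{Step 3: every agent of $S$ outruns every agent of $S^c$.} Let $s\in J$. Consider a nonempty set $I\subset S$ whose distance from $S\setminus I$ at time $s$ is at least $r_l$; the case $I=S$ is allowed. Then $g(S\setminus I,s)\ge r_l$. Comparing $f(S\setminus I,s)$ with $f(S,s)$ by means of \eqref{frozen} and \eqref{almost}, we obtain
\[
\sum_{i\in I}u_i(s)\ge8\kappa|I|\,(N-2|S|+|I|)-5\kappa .
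\]
Hence $u_I(s)\ge\mu+3\kappa$, where $\mu=8\kappa(N-2|S|)$. Similarly, if a nonempty set $I\subset S^c$ has distance at least $r_l$ from $S^c\setminus I$, comparison with $f(S\cup I,s)$ gives $u_I(s)\le\mu-3\kappa$.

We now apply Lemma~\ref{lem:smooth} with $r=r_l$ to the functions $e\cdot x_i$, separately for $S$ and $S^c$. For all $i\in S$ and $j\in S^c$ it yields
\[
\int_J(u_i-u_j)\dd s\ge6\kappa H-Nr_l=5\kappa H .
\]
By \eqref{frozen} and $|u_i-u_j|\le M$, it follows that $\int_J\psi_{ij}(u_i-u_j)\dd s\ge4\kappa H\psi_{ij}(t)$. We integrate \eqref{mom} over $[t-H,t]$ and keep only a pair that realizes the distance $g$. Bounding the change of $W$ by \eqref{W} and \eqref{frozen}, we get
\[
f(S,t)-f(S,t-H)\le-\frac{4\lambda\kappa H}{N}\psi(g)+\frac{2\lambda\kappa H}{N}\psi(g)=-2\lambda r_l\,\psi(g)\le-2\lambda\chi(t).
\]
This proves \eqref{descent}, with $s=t-H$.

\emph{Step 4: conclusion.} Suppose that $t\ge T_0$ and $F(t)>0$. Iterating \eqref{descent} gives times $t=s_0>s_1>\dots$ with gaps at most $T_0$. Each step raises $F$ by at least $c\chi(t)$, so the iteration reaches some $s_q\in[0,T_0)$. Since $\chi$ is nonincreasing,
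\[
NM\ge c\sum_{p<q}\chi(s_p)\ge\frac c{T_0}\int_{T_0}^t\chi(s+T_0)\dd s .
\]
Because $\Psi_\infty=\infty$, this is impossible for large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flock}}

(a) The statement about groups is Lemma~\ref{lem:groups}. Applying Lemma~\ref{lem:smooth} to $\xi_i=e\cdot x_i$ with $r=R$, for every unit vector $e$, we obtain
\[
|x_i(t+T)-x_i(t)|\le8\kappa NT+NR+Mt_*\qquad\text{for all } t,T\ge0 .
\]
Since $\kappa$ is arbitrary, averaged flocking follows.

(b) The argument is a variant of the one for Hamiltonian particle systems \cite{Der}. Fix a unit vector $e$, $k\in\R$ and $\eps\in(0,1)$. Put $\xi_i=e\cdot x_i$ and
\[
\phi(S,t)=\sum_{i\in S}(\xi_i(t)-kt)-\eps t\,|S|(N-|S|),\qquad \phi(t)=\max_S\phi(S,t).
\]
Let $S$ be a maximizer at time $t$. Comparison with $S\setminus\{i\}$ and $S\cup\{j\}$ shows that $\xi_i-\xi_j\ge2\eps t$ for $i\in S$ and $j\in S^c$. For $t\ge M\tau/\eps$, identity \eqref{mom} then gives
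\[
\partial_t^2\phi(S,t)>-\lambda NM\psi(\eps t).
\]
Let $Z$ satisfy $\ddot Z(t)=\lambda NM\psi(\eps t)$. At each such $t$, the function $\phi+Z$ is touched from below by a $C^2$ function with positive second derivative. It is therefore convex for $t\ge M\tau/\eps$. Since $\phi=O(t)$ and $\ddot Z$ is integrable, $\phi(t)/t$ converges.

Now $\phi(t)/t$ differs from $\sum_i(\xi_i(t)/t-k)_+$ by at most $\eps N^2$, so this sum converges for every $k$. Consequently, any two limit points of the bounded curve $(\xi_i(t)/t)_{i=1}^N$ differ by a permutation. The set of limit points is thus finite. It is also connected, so it is a single point.

For the second assertion, take data on a line with $x_i(t)=tv_i^0$ and $v_i(t)=v_i^0$ on $[-\tau,0]$. Then $\dot v_i=-\frac\lambda N\sum_j\ddt\Psi(\wt x_{ij})$ for $t>0$, and so $|v_i(t)-v_i^0|\le2\lambda\Psi_\infty$. It remains to choose $v_1^0-v_2^0>4\lambda\Psi_\infty$.

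(c) Symmetrizing in $i$ and $j$, we obtain for $t\ge0$ the virial identity
\[
\ddt\Big[\av{x(t)\cdot v(t+\tau)}+\frac{\lambda}{2N^2}\sum_{i,j=1}^N\Phi(|x_{ij}(t)|)\Big]=\av{v(t)\cdot v(t+\tau)}\le M^2 .
\]
Since $\av{v}=0$, we have $|\av{x(t)\cdot v(t+\tau)}|\le M(d_x(0)+Mt)$. Hence
\[
\frac{\lambda}{2N^2}\sum_{i,j=1}^N\Phi(|x_{ij}(t)|)\le\frac\lambda2\Phi(d_x(0))+2Md_x(0)+2M^2t .
\]
Here $\Phi(r)=((1+r^2)^{1-\beta}-1)/(2-2\beta)$, and $M$ can be chosen independently of $N$ and $d$ by Theorem~\ref{thm:bound}. \qed

\section{Group formation and delay-induced flocking}\label{sec:group}

\subsection{Exact condition in one dimension}

For $d=1$ and $\tau=0$ the velocity equation can be integrated once. Ha, Kim, Park and Zhang \cite{HKPZ} used this reduction to predict the clusters from the initial datum. It remains available with delay. For $t\ge\tau$,
\begin{equation}\label{first}
\dot x_i=\nu_i-\frac\lambda N\sum_{j=1}^N\Psi(\wt x_{ij}),\qquad
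\nu_i:=v_i(\tau)+\frac\lambda N\sum_{j=1}^N\Psi(x_{ij}(0)),
\end{equation}
and $v_i(\tau)$ is an explicit integral of the initial datum. Define
\[
\Lambda(\nu):=\max\{\nu_S-\nu_{S^c}:\ S\ne\emptyset,\ S^c\ne\emptyset\}.
\]

\begin{theorem}\label{thm:line}
Let $d=1$ and $\lambda,\tau>0$, and let $\psi$ satisfy \eqref{A1}.
\begin{enumerate}
\item[(a)] Group formation takes place if and only if $\Lambda(\nu)<\lambda\Psi_\infty$.
\item[(b)] If $\Psi_\infty=\infty$, then $\sup_{t\ge0}d_x(t)$ is bounded in terms of $\lambda$, $\tau$, $\psi$, $d_x(0)$ and $d_v^0$ only.
\item[(c)] If $\lambda\tau<\pi/2$, then group formation implies flocking.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{first} and the oddness of $\Psi$,
\begin{equation}\label{split}
v_S-v_{S^c}=\nu_S-\nu_{S^c}-\frac{\lambda}{|S||S^c|}\sum_{i\in S,\,j\in S^c}\Psi(\wt x_{ij}).
\end{equation}
Suppose that $d_x\le R$ for all $t\ge0$. For a set $S$ that realizes $\Lambda(\nu)$, the bounded function $x_S-x_{S^c}$ has derivative at least $\Lambda(\nu)-\lambda\Psi(R)$. Hence $\Lambda(\nu)\le\lambda\Psi(R)<\lambda\Psi_\infty$.

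Conversely, choose $r>M\tau$ with $\lambda\Psi(r-M\tau)\ge\Lambda(\nu)$. If at a time $t\ge\tau$ the set $S$ lies to the right of $S^c$ at distance at least $r$, then \eqref{split} and $V_c=0$ give $v_S\le0\le v_{S^c}$. Apply Lemma~\ref{lem:smooth} to $\xi_i=x_i$. For $t\ge\tau$, the function $\max_i\eta_i$ is then nonincreasing and $\min_i\eta_i$ is nondecreasing. So $d_x$ is bounded.

(b) Let $t\ge\tau$ and $x_{ij}(t)=d_x(t)$. The function $\Psi$ is $1$-Lipschitz, and subadditive on $[0,\infty)$. Hence
\[
v_{ij}=\nu_i-\nu_j-\frac\lambda N\sum_{l=1}^N\big[\Psi(\wt x_{il})+\Psi(\wt x_{lj})\big]\le M+2\lambda d_x(0)+2\lambda M\tau-\lambda\Psi(d_x(t)).
\]
So $d_x$ decreases whenever it exceeds a threshold that depends only on the stated quantities. Also $d_x\le d_x(0)+M\tau$ on $[0,\tau]$.

(c) We follow the frequency-domain method of Popov \cite{Popov}. Equation \eqref{first} reads $\dot x=-\nabla\mathcal E(\wt x)$, where
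\[
\mathcal E(x)=\frac{\lambda}{2N}\sum_{i,j=1}^N\int_0^{x_{ij}}\Psi(s)\dd s-\sum_{i=1}^N\nu_ix_i .
\]
Since $\av\nu=V_c=0$, the function $\mathcal E$ is invariant under common translations, and
\[
\sum_i\nu_ix_i=\int_\R\ \sum_{i:\,x_i>s}\nu_i\dd s\le\frac{\Lambda(\nu)}{2N}\sum_{i,j}|x_{ij}| .
\]
By (a), $\mathcal E$ therefore tends to infinity with the diameter of $x$, and has a minimizer $x^*$. Its Hessian lies between $0$ and $\lambda$. Put $z=x-x^*$ and $f=\nabla\mathcal E(x)$. Then $f=Az$, where the averaged Hessian $A$ also lies between $0$ and $\lambda$, and so $|f|^2\le\lambda\,z\cdot f$.

For $t\ge\tau$ we have
\[
z(t)\cdot f(t)=-\frac12\ddt|z(t+\tau)|^2+f(t)\cdot\int_{t-\tau}^tf(s)\dd s,\qquad
f(t)\cdot f(t-\tau)=-\ddt\mathcal E(x(t)).
\]
Let $f_T$ equal $f$ on $[0,T]$ and zero elsewhere. With $C$ independent of $T$, we obtain
\[
\frac1\lambda\int_\R|f_T|^2\dd t\le C+\int_\R f_T(t)\cdot\int_{t-\tau}^tf_T(s)\dd s\dd t,\qquad
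\int_\R f_T(t)\cdot f_T(t-\tau)\dd t\le C .
\]
We add $4\tau/\pi^2$ times the second inequality to the first. Plancherel's theorem shows that
\[
\sup_T\int_\R\Big(\frac1\lambda-\tau\,p(\tau\zeta)\Big)|\widehat{f_T}(\zeta)|^2\dd\zeta<\infty,\qquad
p(\theta):=\frac{\sin\theta}{\theta}-\frac4{\pi^2}\cos\theta .
\]
The even function $p$ is at most $2/\pi$. Indeed, for $\theta\ge\pi$ it is at most $1/(2\pi)+4/\pi^2<2/\pi$. On $(0,\pi)$,
\[
\frac{p'(\theta)}{\sin\theta}=\frac4{\pi^2}-\frac{1-\theta\cot\theta}{\theta^2}=\frac4{\pi^2}-\sum_{n\ge1}\frac{2}{n^2\pi^2-\theta^2}
\]
is decreasing and vanishes at $\pi/2$, where $p=2/\pi$. Since $\lambda\tau<\pi/2$, we conclude that $f\in L^2(0,\infty)$. As $f$ is Lipschitz, $v(t)=-f(t-\tau)\to0$.
\end{proof}

\subsection{Application to delay-induced flocking}

The simulations in \cite{EHS} that revealed this effect start from constant data of the form
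\begin{equation}\label{IC}
x_i(t)\equiv0,\qquad v_i(t)\equiv v_i^0\qquad\text{on } [-\tau,0].
\end{equation}

\begin{corollary}\label{cor}
Let $d=1$, let $\psi$ satisfy \eqref{A1} with $\psi(0)=1$, and consider the datum \eqref{IC}.
\begin{enumerate}
\item[(a)] Group formation takes place if and only if $|1-\lambda\tau|\,\Lambda(v^0)<\lambda\Psi_\infty$. In particular, for every $N$ and every $v^0$, however large, flocking takes place for all delays in an open interval around $1/\lambda$.
\item[(b)] Let $\lambda=1$ and $\psi(r)=(1+r^2)^{-1}$. Let $N$ be even, with $v_i^0=1$ for half of the agents and $v_i^0=-1$ for the others. Then flocking takes place if and only if
\[
1-\frac\pi4<\tau<1+\frac\pi4 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) On $(0,\tau)$ we have $\dot v_i=-\lambda v_i^0$. Hence $\nu=(1-\lambda\tau)v^0$, and Theorem~\ref{thm:line} applies.

(b) Here $\Lambda(v^0)=2$ and $\Psi=\arctan$, so the stated interval is that of group formation. By Theorem~\ref{thm:line}(c), it remains to prove $d_v\to0$ for $\pi/2\le\tau<1+\pi/4$. Each half of the flock moves as one agent, and their signed distance satisfies $\dot\xi=2(1-\tau)-\arctan\wt\xi$ for $t\ge\tau$. The equilibrium $\xi^*$ obeys $|\xi^*|\ge\tan1>3/2$. Thus $y=\xi-\xi^*$ solves $\dot y=-a(t)\wt y$, where $a(t)$ is the slope of the chord of $\arctan$ between $\xi^*$ and $\wt\xi$.

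The function $q(s)=4s/5-\arctan s$ is odd and increases for $s\ge1/2$. It satisfies $|q|<0.1$ on $[-1/2,1/2]$ and $q(3/2)>0.2$. Hence $q(s)-q(\xi^*)$ has the sign of $s-\xi^*$, which means that $a\le4/5$. Also $\inf a>0$, because $\xi$ is bounded. The $3/2$ theorem of Myshkis and Yorke \cite{Yorke} states that all solutions of $\dot y=-a(t)\wt y$ tend to zero if $a$ is continuous, $\inf a>0$ and $\tau\sup a<3/2$. It applies here, since $\frac45(1+\frac\pi4)<\frac32$. Thus $y\to0$ and $d_v=|\dot y|\to0$.
\end{proof}

The $3/2$ theorem was applied to a two-agent consensus model in \cite{CSD}. The interval in (b) is approximately $(0.215,1.785)$. For the same datum and parameters and weak noise, the finite-time simulations in \cite{EHS} gave roughly $(0.3,1.8)$.

\begin{remark}\label{rem:history}
The effect in Corollary~\ref{cor} is produced during the first delay period. The history \eqref{IC} holds the agents together although their velocities differ, so they brake at full strength for a time $\tau$. If instead $\dot x_i=v_i$ on $[-\tau,0]$, then
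\[
\nu_i=v_i(0)+\frac\lambda N\sum_{j=1}^N\Psi(x_{ij}(-\tau)).
\]
For agents that fly freely until their first reaction, this is the invariant of the undelayed system started from the state at time $-\tau$. With that state fixed, the delay has no effect on group formation on the line.
\end{remark}

\subsection{Spreading in higher dimensions}

Theorem~\ref{thm:line}(b) has no analogue for $d\ge2$. The rotating solution \eqref{rotor} drags a distant agent around it and drives it outwards along a spiral.

\begin{theorem}\label{thm:spiral}
Let $d\ge2$ and $\lambda\tau>\pi/2$, and let $\psi$ be given by \eqref{rate} with $0<\beta\le1/2$. There are solutions with $N=2n+1$ agents such that $d_x$ and $d_v$ are bounded on $[-\tau,0]$ independently of $n$, while $\sup_{t\ge0}d_x(t)\to\infty$ as $n\to\infty$.
\end{theorem}

\begin{proof}
It suffices to take $d=2$. We write $\psi(y)$ for $\psi(|y|)$, and $J$ for the rotation by $\pi/2$. With $\xi$, $b$ and $\Omega$ from \eqref{rotor}, put $\alpha=2\beta\le1$ and $c=\alpha b^2\Omega/2$. We give $n$ agents the history $(\xi,\dot\xi)$ and $n$ agents the history $(-\xi,-\dot\xi)$. The last agent has position $y$ and velocity $w=\dot y$, with
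\[
y(-\tau)=y_0,\qquad w\equiv cJy_0/R_0^2\ \text{ on } [-\tau,0],\qquad R_0=|y_0| .
\]
The two groups stay together, so this is a three-body system with weights $n/N$, $n/N$ and $1/N$. As $n\to\infty$, the last agent converges on bounded time intervals to the solution of
\[
\dot y=w,\qquad \dot w=-\lambda\wt U,\qquad U=\frac12\sum_\pm\psi(y\pm\xi)(w\pm\dot\xi).
\]
It is enough to show that this solution is unbounded if $R_0$ is large.

Write $R=|y|$ and $z(t)=w(t+\tau)$, so that $\dot z=-\lambda U$. We work on the maximal interval $[-\tau,t^*)$ on which $R>R_0/2$ and $|w|<2c/R$. The constants in the $O$-terms below do not depend on $R_0$ or $t^*$. The derivatives of $\psi$ of order $k$ are $O(R^{-\alpha-k})$, and
\[
\nabla\psi=-\alpha\psi\,\frac y{R^2}+O(R^{-3-\alpha}),\qquad
\dot\xi\xi^T=\frac12\ddt(\xi\xi^T)+\frac{b^2\Omega}{2}J .
\]
Taylor expansion about $y$ therefore gives
\[
U=\psi\,w+\dot\xi\xi^T\nabla\psi+O(R^{-3-\alpha})
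=\psi\Big(w-\frac{cJy}{R^2}\Big)+\frac12\Big(\ddt\xi\xi^T\Big)\nabla\psi+O(R^{-3-\alpha}).
\]
In particular $U=O(R^{-1-\alpha})$. The same bound follows for $\dot w$ and $z-w$, which are determined by the values of $U$ over the preceding delay period.

We first identify the velocity. Set
\[
q=R\Big(z+\frac\lambda2\xi\xi^T\nabla\psi-\frac{cJy}{R^2}\Big)=R\Big(w-\frac{cJy}{R^2}\Big)+O(R^{-\alpha}).
\]
Then $\dot q=-\lambda\psi\,(q+O(R^{-\alpha}))+O(R^{-2})$. Since $\alpha\le1$, the last term is $O(\psi R^{-\alpha})$. Initially $q=O(R_0^{-\alpha})$, and by variation of constants this bound persists. Hence
\begin{equation}\label{speed}
R\,|w|=c+O(R_0^{-\alpha}).
\end{equation}

Next we use a virial argument. Write $\xi\xi^T=\frac{b^2}{2}\mathrm{Id}+\dot\Sigma$, where $\Sigma$ is a periodic matrix, and define
\[
\mathscr V=y\cdot z+\frac\lambda2\sum_\pm\Phi(|y\pm\xi|)-\frac{\lambda b^2}{2}\psi(y)-\lambda\nabla\psi\cdot\Sigma w=\lambda\Phi(R)+O(1).
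\]
Because $\xi\cdot\dot\xi=0$,
\[
\ddt\,\frac12\sum_\pm\Phi(|y\pm\xi|)=y\cdot U+\nabla\psi\cdot\xi\xi^Tw+O(R^{-4-\alpha}).
\]
Together with \eqref{speed}, this yields
\[
\dot{\mathscr V}=w\cdot z+O(R^{-2-2\alpha})=\frac{c^2+O(R_0^{-\alpha})}{R^2}\ge\frac{c^2}{2R^2}
\]
for large $R_0$. Since $\Phi'(r)\ge1/2$ for $r\ge1$, we get $R\ge R_0-O(1)$. This and \eqref{speed} show that $t^*=\infty$. If $R$ were bounded, $\mathscr V$ would be bounded and would also grow at least linearly. So $R$ is unbounded.
\end{proof}

\section{Discussion}\label{sec:disc}

A long reaction delay destabilizes a tight flock, but the decay of the communication rate limits the consequences. Velocities remain bounded uniformly in the number of agents. For non-integrable rates they eventually enter a range that does not depend on the initial datum, and the flock cannot split into parts with different asymptotic velocities. On the line, group formation is decided for every delay by an explicit inequality. This inequality shows that delay-induced flocking occurs for all $N$ with constant initial data, and Remark~\ref{rem:history} traces it to the form of the initial history.

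Several questions are not settled here. First, Lemma~\ref{lem:max} needs bounded velocity increments and a symmetric exchange of momentum. The multiplicative noise of \cite{EHS} violates both, so our bounds do not cover the stochastic model. Second, we use that the rates in \eqref{CS} are evaluated at the delayed positions, as in \cite{HM,HWWZ}; rates evaluated at the current positions are not treated. Third, the constants in Theorem~\ref{thm:flock}(a) depend on $N$, and we have a uniform rate only for $\beta<1/2$. Finally, Theorem~\ref{thm:spiral} excludes a uniform bound on the diameter for $d\ge2$, but it does not decide whether a flock with a fixed number of agents can spread without bound.

\begin{thebibliography}{99}

\bibitem{CSD} Y. Cheng, B. Shi and L. Ding, Consensus of a two-agent system with nonlinear dynamics and time-varying delay, \emph{Appl. Math.} 66 (2021), 397--411.

\bibitem{CHP} E. Continelli, J. Haskovec and C. Pignotti, Consensus and flocking with transmission and reaction delays, arXiv:2604.18848 (2026).

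\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{Der} J. Derezi\'nski, Large time behavior of classical $N$-body systems, \emph{Commun. Math. Phys.} 148 (1992), 503--520.

\bibitem{EHS} R. Erban, J. Ha\v{s}kovec and Y. Sun, A Cucker-Smale model with noise and delay, \emph{SIAM J. Appl. Math.} 76 (2016), 1535--1557; arXiv:1507.04432.

\bibitem{Graf} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, \emph{Commun. Math. Phys.} 132 (1990), 73--101.

\bibitem{HKPZ} S.-Y. Ha, J. Kim, J. Park and X. Zhang, Complete cluster predictability of the Cucker-Smale flocking model on the real line, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 319--365.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} 7 (2009), 297--325.

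\bibitem{HWWZ} S.-Y. Ha, X. Wang, C. Wu and F. Zeng, Quantitative flocking of Cucker-Smale flocks under time-delay and noise, arXiv:2611.16613 (2026).

\bibitem{H} J. Haskovec, Flocking in the Cucker-Smale model with self-delay and nonsymmetric interaction weights, \emph{J. Math. Anal. Appl.} (2022); arXiv:2108.03725.

\bibitem{HM} J. Haskovec and I. Markou, Asymptotic flocking in the Cucker-Smale model with reaction-type delays in the non-oscillatory regime, \emph{Kinet. Relat. Models} 13 (2020); arXiv:1810.01084.

\bibitem{HM2} J. Haskovec and I. Markou, Exponential asymptotic flocking in the Cucker-Smale model with distributed reaction delays, \emph{Math. Biosci. Eng.} 17 (2020); arXiv:2005.04657.

\bibitem{HJBV} T. D. Hocking, A. Joulin, F. Bach and J.-P. Vert, Clusterpath: an algorithm for clustering using convex fusion penalties, \emph{Proc. 28th Int. Conf. on Machine Learning} (2011).

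\bibitem{Popov} V. M. Popov, Absolute stability of nonlinear systems of automatic control, \emph{Automat. Remote Control} 22 (1961), 857--875.

\bibitem{RC} M. Rodriguez Cartabia, Cucker-Smale model with time delay, \emph{Discrete Contin. Dyn. Syst.} 42 (2022); arXiv:2008.09530.

\bibitem{Smith} H. Smith, \emph{An Introduction to Delay Differential Equations with Applications to the Life Sciences}, Springer, 2011.

\bibitem{Yorke} J. A. Yorke, Asymptotic stability for one dimensional differential-delay equations, \emph{J. Differential Equations} 7 (1970), 189--202.

\end{thebibliography}

\end{document}
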